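\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rk}{\operatorname{rk}}
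\newcommand{\tp}{\operatorname{top}}
\newcommand{\add}{\operatorname{add}}

\title[Derived equivalence classes of graded gentle algebras]{Derived equivalence classes of graded gentle algebras via formal generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $\Z$-graded algebras whose perfect derived category is equivalent to that of a given graded gentle algebra $A$. Up to graded Morita equivalence, they are the gentle algebras of the dissections of the graded surface of $A$. In particular, graded gentle algebras are closed under derived equivalence, which is the conjecture of Barmeier-Schroll-Wang for surfaces without orbifold points. It also follows that the graded surface is a complete derived invariant of all graded gentle algebras over any field, with no assumption of smoothness or properness. Finally, we show that these derived categories have unique dg-enhancements.
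\end{abstract}

\maketitle

\section*{Introduction}

To a $\Z$-graded gentle algebra $A$ one attaches a graded surface: an oriented surface $\Si_A$ with boundary, a set of stops $\La_A\sub\partial\Si_A$ and a line field $\eta_A$. Let $D(A)$ be the perfect derived category of $A$, regarded as a dg-algebra with zero differential. Building on the work of Haiden, Katzarkov and Kontsevich \cite{HKK}, Lekili and Polishchuk \cite{LP} identified $D(A)$, for homologically smooth $A$, with the partially wrapped Fukaya category of this surface. They also classified graded surfaces by winding numbers and Arf invariants. This gave a numerical condition that is sufficient for two homologically smooth graded gentle algebras to be derived equivalent, and they conjectured that it is also necessary.

The graded surface was shown to be a complete derived invariant of finite-dimensional gentle algebras in degree $0$ by Amiot, Plamondon and Schroll \cite{APS} and by Opper \cite{O1}. Jin, Schroll and Wang \cite{JSW} then proved the conjecture of \cite{LP}. The most general result we know of is that of Opper \cite[Thm.\ B]{O2}, which covers graded gentle algebras that are homologically smooth or proper, over a field of characteristic different from $2$.

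These results leave two questions open. The first concerns gentle algebras that are neither smooth nor proper, such as $\K[x,y]/(xy)$ (see \cite{Gn} for derived invariants of gentle orders). The second is whether an algebra that is \emph{not assumed to be gentle} can be derived equivalent to a graded gentle algebra without being gentle. For finite-dimensional algebras in degree $0$ this is excluded by the theorem of Schr\"oer and Zimmermann \cite{SZ}. In the graded setting, Barmeier, Schroll and Wang conjectured that every graded algebra derived equivalent to a graded skew-gentle algebra comes from a dissection of the associated orbifold surface (see \cite[Sec.\ 1]{BSW}, \cite{BW}).

Our main result (Theorem \ref{main-thm}) answers both questions. \emph{Let $A$ be any graded gentle algebra over any field, and let $B$ be any $\Z$-graded algebra. Then $D(A)$ and $D(B)$ are equivalent as triangulated categories if and only if $B$ is graded Morita equivalent to a graded gentle algebra with the same graded surface as $A$.} No finiteness condition is imposed on $B$. This proves the conjecture of \cite{BSW} when there are no orbifold points; we do not treat the orbifold case. As a consequence, the criterion of \cite{LP} becomes necessary and sufficient for all graded gentle algebras (Corollaries \ref{gentle-cor} and \ref{numerical-cor}). We also prove that $D(A)$ has a unique dg-enhancement (Theorem \ref{enh-thm}), although $A$ need not be intrinsically formal \cite{O3}.

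As in \cite{APS} and \cite{JSW}, the plan is to show that the image $T\in D(A)$ of $B$ is a dissection. Those papers use silting theory, which is not available for an arbitrary $B$. We use instead the fact that $B$ has zero differential, in two ways. First, the endomorphism algebra of the cone of a map between summands of $T$ has an extra grading. An argument in the spirit of Gordon and Green \cite{GG} then shows that the arcs in $T$ do not cross. Second, the differential of a dg-module over $B$ is itself a morphism of dg-modules, so it defines a natural transformation $\theta:\mathrm{id}\to[1]$. We use $\theta$ to deal with closed curves. These can really occur in $T$ (Example \ref{Kronecker-ex}), but they can be removed by autoequivalences attached to boundary components with one stop. Autoequivalences of this kind appear in Opper's description of the derived Picard group \cite{O2}; we construct the ones we need directly.

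Throughout, $\K$ is a field, functors are $\K$-linear, and modules are right modules. Gentle algebras have finite connected quivers but may be infinite-dimensional. We write $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$, and $\add X$ for the category of direct summands of finite sums of shifts of $X$. We often use Wedderburn's theorem \cite{W}: a finite-dimensional algebra spanned by nilpotent elements is nilpotent.

\section{Arcs on graded surfaces}

\subsection{Dissections}

A \emph{graded surface} $(\Si,\La;\eta)$ consists of a compact connected oriented surface $\Si$, a line field $\eta$, and a nonempty subset $\La\sub\partial\Si$ which is a finite union of points (\emph{stops}) and boundary circles (\emph{full stops}). A \emph{graded homeomorphism} preserves the orientation, $\La$, and the homotopy class of $\eta$. We call the components of $\partial\Si\setminus\La$ \emph{marks}. A mark is either an interval or a circle, and in the latter case we call it a \emph{puncture}. An \emph{arc} is a homotopy class of paths with ends on marks which cannot be homotoped into a mark.

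\begin{definition}
A \emph{dissection} is a nonempty finite set $\De$ of disjoint embedded arcs which cut $\Si$ into regions of two kinds: disks containing exactly one stop, and annuli which have a full stop as one boundary circle and do not meet $\La$ otherwise.
\end{definition}

A dissection, with a grading of each arc, defines a graded gentle algebra $A_\De$. Its vertices are the arcs, and its nonzero nontrivial paths are the directed paths along marks from one end of an arc to another. Their degrees are given by $\eta$. The arrows along the boundary of a disk region form a forbidden thread, and those along an annulus form a forbidden cycle. Conversely, every graded gentle presentation $A=\K Q/I$ arises in this way from a dissected graded surface $(\Si_A,\La_A;\eta_A)$, unique up to graded homeomorphism (see \cite[Sec.\ 3]{LP}, \cite{OPS}, \cite{PPP}).

From now on $A=A_\De$. We direct the marks so that a path from $v$ to $w$ gives a morphism $e_vA\to e_wA$.

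\subsection{Strings}

Let $\wt\Si$ be the universal cover of $\Si$ and let $\Ga=\pi_1(\Si)$. The marks of $\wt\Si$ are cyclically ordered. A \emph{chord} is a pair of distinct marks of $\wt\Si$, and two chords \emph{cross} if their four endpoints are distinct and interleaved. The chords with a given endpoint $\xi$ are totally ordered by the position of the other endpoint, compatibly with the direction of $\xi$. Arcs are the same as $\Ga$-orbits of chords.

The lifts of the arcs of $\De$ are the edges of a tree $\cT$ whose vertices are the marks of $\wt\Si$. The torsion-free group $\Ga$ acts freely on the edges of $\cT$, and hence on chords. Let $\cA$ be the graded category whose objects are these edges and whose morphisms are spanned by the paths along marks.

Given a chord $c$, take the geodesic in $\cT$ between its endpoints. Two consecutive edges of the geodesic are joined by a unique path along their common mark. These edges and paths form a twisted complex $X_c$ over $\cA$, defined up to shift.

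\begin{lem}\label{chord-lem}
(i) The space $\Hom^*(X_c,X_{c'})$ is one-dimensional if $c=c'$, if $c$ and $c'$ cross, or if they have a common endpoint at which $c$ precedes $c'$. Otherwise it is zero.

\noindent
(ii) If $c=\{\xi,\zeta\}$ precedes $c'=\{\xi,\zeta'\}$, then the cone of a nonzero morphism from $X_c$ to a shift of $X_{c'}$ is a shift of $X_{\{\zeta,\zeta'\}}$.
\end{lem}

\begin{proof}
Finitely many chords involve only a finite subtree of $\cT$. The corresponding full subcategory of $\cA$ is the gentle algebra of a dissected disk, so its derived category is that of a quiver of type $A_n$. The assertions are the standard description of this category by chords of a polygon (see \cite{HKK}, \cite{OPS}).
\end{proof}

Let $\pi$ be the push-down functor from dg-modules over $\cA$ to dg-modules over $A$. For perfect $X$ one has
\begin{equation}\label{cover-eq}
\Hom^*(\pi X,\pi Y)=\bigoplus_{\gamma\in\Ga}\Hom^*(X,\gamma Y).
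\end{equation}
A \emph{string} is a shift of an object $\pi X_c$. By Lemma \ref{chord-lem}, the space of morphisms between two strings has a basis, canonical up to scalars, consisting of \emph{crossing morphisms}, of \emph{boundary morphisms} (coming from a common endpoint), and of the identity if the two arcs coincide. There are only finitely many crossing morphisms, since arcs are compact.

For a string $X$, let $\chi:\End^*(X)\to\K$ be the coefficient of the identity. Any composition $X_c\to X_{c'}\to X_c$ with $c\ne c'$ is zero. Hence $\chi$ is an algebra homomorphism, and it vanishes on compositions through strings with a different arc.

Set $\tp(X)=H^*(X\ot^L_AA/J)$, where $J$ is the ideal generated by the arrows. For a string, $\tp(X)$ has a basis indexed by the edges of its geodesic. An endomorphism of $\Ga$-degree $\gamma\ne1$ translates these edges, so it acts nilpotently. By Wedderburn's theorem,
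\begin{equation}\label{top-eq}
a-\chi(a)\ \text{ acts nilpotently on }\tp(X)\ne0\ \text{ for every }a\in\End^*(X).
\end{equation}

We use two results of \cite{HKK}, both for surfaces without full stops.

\begin{itemize}
\item[(H1)] \cite[Secs.\ 3.3, 3.4, 4.1]{HKK}. For every dissection $\De$, the category of twisted complexes over $A_\De$ is quasi-equivalent to the partially wrapped Fukaya category, and the object of an arc corresponds to its string. These equivalences come from adding and removing arcs, so they lift to $\wt\Si$ and respect \eqref{cover-eq}.
\item[(H2)] \cite[Thm.\ 4.3]{HKK}. Every twisted complex is isomorphic to a finite direct sum of strings and of \emph{bands}, the objects attached to closed curves with a local system $(V,\phi)$.
\end{itemize}

A band is the cone of a map $u_1\ot1+u_2\ot\phi:X\ot V\to X'\ot V$. Here the curve is obtained by joining the arcs of the strings $X$ and $X'$ at both ends, and $u_1,u_2$ are the two resulting boundary morphisms. For a curve around a puncture one has $X=X'$, and $u_2$ is the identity.

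If there are full stops, replace each of them by a single stop, which creates a new mark. Add to $\De$ one arc across each annulus. We get a dissection with an algebra $A^+$ such that $A=eA^+e$ for an idempotent $e$. The lifts of the new marks are leaves of the new tree. Hence $D(A)$ is the thick subcategory of $D(A^+)$ generated by the strings with ends on the old marks. This description does not involve $\De$. So \emph{any two dissections of a graded surface have dg Morita equivalent algebras}, compatibly with strings and with \eqref{cover-eq}.

\subsection{Ends}

For a mark $\xi$ of $\wt\Si$, let $M_\xi$ be the left $\cA$-module which is one-dimensional on the edges at $\xi$ and zero on the others, with the paths along $\xi$ acting by isomorphisms. If $\xi$ lies over $x$, we denote the push-down of $M_\xi$ by $M_x$.

If $x$ is an interval, set $\K_x=\K$. If $x$ is a puncture, let $z=z_x\in A$ be the sum of the paths going once around $x$. It commutes with all elements of $A$ and acts invertibly on $M_x$. In this case let $\K_x$ be the graded field $\K[z^{\pm1}]$ if $|z|\ne0$, and $\K(z)$ if $|z|=0$. Let $E_x(X)$ be $H^*(X\ot^L_AM_x)$ with scalars extended to $\K_x$. We set
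$$E(X)=\bigoplus_xE_x(X),\qquad \rk X=\sum_x\dim_{\K_x}E_x(X).$$
Thus $E$ is a homological functor on $D(A)$.

\begin{lem}\label{ends-lem}
Let $X$ and $Y$ be strings.

\noindent
(i) $E(X)$ has a basis given by the two ends of $X$.

\noindent
(ii) A boundary morphism $X\to Y$ sends one end of $X$ to a nonzero multiple of an end of $Y$, and it kills the other end. The kernel of $E$ on $\Hom^*(X,Y)$ is spanned by the crossing morphisms.

\noindent
(iii) For $a\in\End^*(X)$, the diagonal entries of $E(a)$ lie in $\chi(a)+z\K[z]$, where $z=0$ on an interval.
\end{lem}

\begin{proof}
In $X_c\ot M_\xi$ the two terms contributed by an interior vertex of the geodesic cancel. So its cohomology is one-dimensional if $\xi\in c$, and zero otherwise. By Lemma \ref{chord-lem}(ii), a boundary morphism at $\xi$ induces an isomorphism on it. After pushing down, a boundary morphism therefore becomes a matrix unit times a power of $z$. Different boundary morphisms give different such elements, and the power is positive for a diagonal matrix unit.
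\end{proof}

In particular, bands have rank $0$, because $E(u_1\ot1+u_2\ot\phi)$ is invertible.

\begin{prop}\label{dec-prop}
Every $X\in D(A)$ is a direct sum of finitely many strings and an object of rank $0$. If $\rk C=0$, then $\Hom^*(X,C)$ is finite-dimensional for all $X\in D(A)$.
\end{prop}

\begin{proof}
By \cite{Th}, $X\oplus X[1]$ is isomorphic to a twisted complex. Applying (H2) to $A^+$, we write it as $Y\oplus Z$, where $Y$ is a sum of strings and $\rk Z=0$. For a new mark $x$ the functor $E_x$ vanishes on $D(A)$, so these strings end on old marks. It remains to pass to the summand $X$.

The kernel $\mathcal K$ of $E$ on $\End^0(Y)$ is finite-dimensional and is spanned by crossing morphisms. These are nilpotent, because the powers of a self-crossing have distinct $\Ga$-degrees. So $\mathcal K$ is a nilpotent ideal. The $(Y,Y)$-component of the idempotent defining $X$ is idempotent modulo $\mathcal K$, so it lifts to an idempotent, with image $Y'$ say. The natural maps $Y'\to X\to Y'$ become mutually inverse under $E$. Hence their composition is invertible, and $X=Y'\oplus Z'$ with $\rk Z'=0$.

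To see that $Y'$ is a sum of strings, let $Y_0$ be the sum of the pairwise nonisomorphic strings in $Y$, and let $G$ be the image of $\End^0(Y_0)$ under $E$. We need to know that finitely generated projective $G$-modules are sums of the modules $e_iG$ attached to these strings. The algebra $G$ has a basis of identities and boundary morphisms. Separating the two ends of each string embeds $G$ in the path algebra $H$ of a union of linear and cyclic quivers. The ideal $J_G$ spanned by the boundary morphisms is also the arrow ideal of $H$, and
$$G=H\times_{H/J_G}G/J_G.$$
Finitely generated projective modules over a path algebra are induced from the subalgebra spanned by the vertices \cite{Be}. By Milnor patching \cite[Sec.\ 2]{Mi}, the same is then true for $G$.

For the last assertion, note that $A$ is finite over the commutative algebra $R$ generated by the elements $z_x$, and that $z_xz_y=0$ for $x\ne y$. So $H^*(C)$ is a finitely generated $R$-module. The left module $A[z_x^{-1}]$ is a finite sum of shifts of $M_x$. Hence $E_x(C)=0$ implies that $H^*(C)[z_x^{-1}]$ is a torsion $\K[z_x^{\pm1}]$-module. Thus $H^*(C)=\Hom^*(A,C)$ has finite support over $R$, and so it is finite-dimensional. The case of general $X$ follows by d\'evissage.
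\end{proof}

For a stop $s$, let $\beta_s$ be the string of the short arc going around $s$. Its lifts join adjacent marks, so it crosses nothing. One of its ends comes first among all ends on its mark, and the other comes last. Hence $\End^*(\beta_s)=\K$, unless $s$ is the only stop on its boundary component. In that case $\End^*(\beta_s)=\K\oplus\K\eps$, where $\eps$ is the boundary morphism from the first end to the last.

\subsection{A free resolution and some autoequivalences}\label{res-sec}

A \emph{forbidden word} is a nontrivial path $w$ in which every product of two consecutive arrows lies in $I$. We define a free dg-category $\Om$ with objects $Q_0$ and one generator $t_w$ for each forbidden word, region by region.

Consider a disk region with sides $L_0,\ldots,L_m$ and forbidden thread $\alpha_m\cdots\alpha_1$. We require that the $t_w$, for the subwords $w$ of this thread, be the entries of a twisted complex with terms $L_0,\ldots,L_m$, suitably shifted.

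Consider an annulus with sides $L_0,\ldots,L_{n-1}$ and forbidden cycle $\alpha_n\cdots\alpha_1$. The subwords of $\alpha_{n-1}\cdots\alpha_1$ give a twisted complex $Y$ in the same way. For $k\geq1$, let $s_k\in\End(Y)$ be the matrix whose entry $L_a\to L_b$ is $t_w$, where $w$ is the word of length $kn+b-a$ starting at $L_a$. We require that $(s_k)$ be an $A_\infty$-morphism $\K[\eps]/(\eps^2)\to\End(Y)$, that is,
\begin{equation}\label{sk-eq}
ds_k=\sum_{i+j=k}\pm s_is_j .
\end{equation}
In both cases these requirements say that $dt_w=\sum_{w=w'w''}\pm t_{w'}t_{w''}$. This is the usual minimal resolution of a quadratic monomial algebra.

Let $\rho_0:\Om\to A$ send $t_\alpha$ to $\alpha$ for every arrow $\alpha$, and the other generators to $0$. Then $\rho_0$ is a quasi-isomorphism. Indeed, $\Om$ splits into subcomplexes indexed by the paths in $Q$, and the subcomplex of a path containing $r$ relations is an $r$-dimensional cube of isomorphisms.

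\begin{lem}\label{auto-lem}
Let $s$ be the only stop on its boundary component, and let $x$ be the mark on this component. Let $N$ and $L$ be strings whose arcs are embedded and disjoint and cut out a strip. Assume that one short side of the strip contains $s$ and the other lies in a mark, where it gives a boundary morphism $v:N\to L$. Let $p:N\to L$ be the boundary morphism along $x$ between the two other ends. Assume that $v$ and $p$ have degree $0$.

Then for every $\la\in\K$ there is an autoequivalence $\Phi$ of $D(A)$ such that $\Phi(\beta_s)$ is a shift of $\cone(v+\la p)$ and $\Phi(\beta_{s'})\simeq\beta_{s'}$ for all stops $s'\ne s$.
\end{lem}

\begin{proof}
Cut the complement of the strip by further arcs into disks with at most one stop and annuli around the full stops. As long as there is a disk without stops, remove an arc that separates such a disk from a region meeting $\La$. We end with a dissection in which the region of $s$ contains the strip. By (H1) we may assume that this dissection is $\De$.

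Let $L_0,\ldots,L_m$ be the sides of this region and let $w=\alpha_m\cdots\alpha_1$ be its thread. For some $1\le i\le m$, the strings $N$ and $L$ are formed by $L_0,\ldots,L_{i-1}$ and by $L_i,\ldots,L_m$. Up to scalars, $v$ is given by $\alpha_i$, and $p$ is given by the maximal path $\bar p:L_0\to L_m$ along $x$, which may be trivial. The hypothesis on degrees means that $|\bar p|=|t_w|$.

Since $w$ is a maximal forbidden word, $t_w$ occurs in the differential of no generator. So we get a dg-functor $\rho_\mu:\Om\to A$ by setting $\rho_\mu(t_w)=\rho_0(t_w)+\mu\bar p$ and keeping the other values of $\rho_0$. If $m\ge2$, it agrees with $\rho_0$ on cohomology. If $m=1$, it is $\rho_0$ followed by the substitution $\alpha_1\mapsto\alpha_1+\mu\bar p$. This substitution is an automorphism of $A$: it fixes $\bar p$, because $\bar p\ne\alpha_1$ and $\bar p$ is killed by the arrows that extend $\alpha_1$ inside $\bar p$.

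So $\rho_\mu$ is a quasi-isomorphism, and $\Phi=(\rho_\mu)_*(\rho_0)_*^{-1}$ is an autoequivalence. Each $\beta_{s'}$ is the image under $\rho_0$ of the twisted complex attached to the region of $s'$. For $s'\ne s$ this complex does not involve $t_w$. For $s'=s$ its image under $\rho_\mu$ is $\cone(v+\la p)$, for a suitable $\mu$.
\end{proof}

\section{Formal generators}

\subsection{The differential as a natural transformation}

In this section $B$ is any $\Z$-graded algebra and $F:D(B)\to D(A)$ is a triangle equivalence. We identify the two categories by means of $F$, and we set $T=F(B)$. Thus $\add T$ is the category of finitely generated graded projective $B$-modules, with zero differential.

\begin{lem}\label{min-lem}
If $P,P'\in\add T$ and $P'$ lies in the thick subcategory generated by $P$, then $P'\in\add P$.
\end{lem}

\begin{proof}
Let $\mathfrak t\sub B$ be the trace ideal of $P$. The dg-module $B/\mathfrak t$ satisfies $\Hom^*(P,B/\mathfrak t)=0$, and hence $\Hom^*(P',B/\mathfrak t)=0$. Since $P'$ is projective, this gives $P'=P'\mathfrak t$. So $P'$ is a quotient of a finite sum of shifts of $P$, and the quotient map splits.
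\end{proof}

Since $B$ has zero differential, the differential of a dg-module $M$ is $B$-linear. It is therefore a morphism of dg-modules
$$\theta_M=d_M:M\to M[1].$$
This defines a natural transformation on $D(B)$, the characteristic class of the Euler derivation of $B$. It commutes with shifts up to sign and it vanishes on $\add T$.

\begin{lem}\label{cone-lem}
Let $f:L\to C$ be a morphism in $\add T$. Let $N=L\oplus C[-1]$ be its fibre and let $u_0:N\to L$ be the projection. Let $u:N\to L$ be a chain map with components $b:L\to L$ and $g:C[-1]\to L$, and complete it to a triangle $N\xrightarrow{u}L\xrightarrow{i}X\xrightarrow{\partial}N[1]$. Then
$$\theta_X=\pm(i\circ b\circ u_0)[1]\circ\partial.$$
\end{lem}

\begin{proof}
We have $X=L[1]\oplus C\oplus L$, with differential $d=f+g+b$ up to signs. Let $h$ act on the three summands by $0$, $1$ and $2$. Then $hd-dh=f+g+2b=d+b$. So $d$ is homotopic to $-b$.
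\end{proof}

\begin{definition}
A stop $s$ is \emph{bad} (for $F$) if $\theta_{\beta_s}\ne0$.
\end{definition}

A bad stop is the only stop on its boundary component, and its morphism $\eps$ has degree $1$.

\begin{lem}\label{theta-lem}
Suppose that $E_x(\theta_X)\ne0$. Then $x$ is an interval, its boundary component has a bad stop $s$, and a shift of $\beta_s$ is a direct summand of $X$.
\end{lem}

\begin{proof}
Since $\theta$ respects direct sums, we may assume that $X$ is a string. Let $a$ be an end of $X$ on $x$ which is not killed by $E(\theta_X)$.

Suppose that $x$ is a puncture. As $T$ generates $D(A)$, we have $E_x(T)\ne0$, so some string summand $Y$ of $T$ has an end on $x$. Going around $x$ enough times, we find a boundary morphism $m:Y\to X$ such that the image of $E(m)$ is spanned by $a$. Then $E(\theta_Xm)\ne0$. But $\theta_Xm=\pm m\theta_Y=0$, a contradiction.

So $x$ is an interval. Let $\beta_s$ be the string whose end $a_0$ comes first on $x$. If $X$ is not a shift of $\beta_s$, there is a boundary morphism $m:\beta_s\to X$ sending $a_0$ to $a$. It kills the other end of $\beta_s$, so $E(m\eps)=0$ whenever $\eps$ is defined. Hence $E(\theta_Xm)=\pm E(m\theta_{\beta_s})=0$, again a contradiction. Thus $X$ is a shift of $\beta_s$, and $s$ is bad.
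\end{proof}

\subsection{Absence of crossings}

\begin{prop}\label{cross-prop}
There are no crossing morphisms between string summands of $T$, nor from such a summand to itself.
\end{prop}

\begin{proof}
Let $f:L\to L'$ be a crossing morphism, where we shift $L'$ so that $f$ has degree $0$. Set $N=\cone(f)$. Since $E(f)=0$, we have $\rk N=4$. By Proposition \ref{dec-prop}, $N$ has two string summands. The projection onto one of them acts on $\tp(N)$ with both eigenvalues $0$ and $1$. We will show that every element of $R=\End^0(N)$ has only one eigenvalue on $\tp(N)$.

As a dg-module over $B$, $N$ is a two-term complex of projectives. So $R$ has an extra grading $R=R_{-1}\oplus R_0\oplus R_1$. An element $r\in R_0$ is represented by a pair $a\in\End^0(L)$, $a'\in\End^0(L')$ with $a'f=fa$. Comparing the components of this equation in the $\Ga$-degree of $f$, we get $\chi(a)=\chi(a')$. By \eqref{top-eq} and the long exact sequence for $\tp$, the element $r-\chi(a)$ acts nilpotently on $\tp(N)$.

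Hence $R_0=\K\oplus\mathfrak m$, where $\mathfrak m$ is an ideal of $R_0$ acting nilpotently, and every element of $R_0\setminus\mathfrak m$ acts invertibly. The elements of $R_{\pm1}$ have square zero, so $R_{\pm1}R_{\mp1}\sub\mathfrak m$. Thus $R_{-1}\oplus\mathfrak m\oplus R_1$ is closed under multiplication, has codimension $1$ in $R$, and is spanned by elements acting nilpotently. By Wedderburn's theorem all its elements act nilpotently on $\tp(N)$.
\end{proof}

Write $T=T'\oplus T''$, where $T'$ is a sum of strings and $\rk T''=0$. Note that $T'\ne0$. By Proposition \ref{cross-prop}, \emph{the functor $E$ is faithful on $\add T'$}.

\subsection{Summands of rank zero}

\begin{prop}\label{band-prop}
If $T''\ne0$, then there is an autoequivalence $\Phi$ of $D(A)$ such that $\Phi^{-1}F$ has fewer bad stops than $F$.
\end{prop}

\begin{proof}
The algebra $A$ has no nontrivial central idempotents, so $T'$ and $T''$ are not mutually orthogonal. Hence some indecomposable summand $C$ of $T''$ satisfies $\Hom^*(T',C)\ne0$ or $\Hom^*(C,T')\ne0$. The dualities $R\Hom(-,A)$ and $R\Hom(-,B)$ replace the algebras by their opposites and reverse the orientation of $\Si$. They preserve strings, the objects $\beta_s$ and the vanishing of $\theta$. So we may assume that $\Hom^*(T',C)\ne0$. By Proposition \ref{dec-prop}, this space is finite-dimensional, and $\End^0(C)$ is a finite-dimensional local algebra.

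\smallskip\noindent
\emph{Step 1. We present $C$ as the cone of a morphism between two strings.}
Choose $f:L\to C$, with $L\in\add T'$, such that $\Hom^*(T',L)\to\Hom^*(T',C)$ is surjective and $\rk L$ is as small as possible. Define $u_0:N\to L$ as in Lemma \ref{cone-lem}. Then $U=E(u_0)$ is an isomorphism.

Any composition $L\to C\to L$ of homogeneous morphisms is killed by $E$, so it is zero. Consequently, any composition $C\to L\to C$ is nilpotent.

We claim that $N$ is indecomposable. Represent an idempotent $e$ of $N$ by a chain map with diagonal entries $a\in\End^0(L)$ and $a'\in\End^0(C)$, so that $fa=a'f$. By the preceding paragraph, $a$ is idempotent, and $a'$ is idempotent modulo the radical. Replacing $e$ by $1-e$ if necessary, we may assume that $a'$ is nilpotent. Then $fa=fa^n=(a')^nf=0$ for large $n$. So $f$ factors through the image of $1-a$. Minimality gives $E(a)=0$, hence $a=0$. Now every nonzero term in an entry of the $n$th power of our chain map contains at least $(n-2)/2$ factors from the radical of $\End^0(C)$. So the chain map is nilpotent, and $e=0$.

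Since $\rk N=\rk L>0$, Proposition \ref{dec-prop} shows that $N$ is a string. Then $\rk L=2$. As $E$ is faithful on $\End^*(L)$, the object $L$ is also a string, and it has no self-crossings.

The arcs of $N$ and $L$ are different. Otherwise $C$ would lie in the thick subcategory generated by $L$, hence in $\add L$ by Lemma \ref{min-lem}, and this contradicts $\rk C=0$.

They also do not cross. Indeed, $\Hom^*(L,L)\to\Hom^*(L,C)$ is surjective, so composition with $u_0$ embeds $\Hom^*(L,N)$ in $\End^*(L)$. Hence $E$ is injective on $\Hom^*(L,N)$, and there are no crossing morphisms. It follows that $\Hom^*(N,L)$ has a basis of boundary morphisms.

\smallskip\noindent
\emph{Step 2. We find a boundary morphism $v:N\to L$ whose cone is $\beta_s$ for a bad stop $s$.}
For $u\in\Hom^0(N,L)$, let $b(u)\in\End^0(L)$ be its component as in Lemma \ref{cone-lem}. It is well defined, because a homotopy changes it by a composition through $C$. The map $b$ is left $\End^0(L)$-linear, and $b(u_0)=1$. By Lemma \ref{cone-lem},
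\begin{equation}\label{vanish-eq}
\theta_{\cone(u)}=0\quad\text{if } b(u)=0\text{ or }u=b(u)u_0 .
\end{equation}
By the same lemma, $E(\theta_{\cone(u)})$ is induced, up to sign, by the map from the kernel of $E(u)$ to its cokernel given by $E(b(u))U$.

Let $l_1,l_2$ be the ends of $L$. Write $u_0=u_1+u_2$, where $u_j$ is a combination of boundary morphisms arriving at $l_j$. Since $b(u_1)+b(u_2)=1$, we can number the ends so that $\chi(b(u_1))\ne0$. Let $y$ and $x$ be the marks of $l_1$ and $l_2$. The image of $E(u_1)$ is spanned by $l_1$, and its kernel is spanned by $U^{-1}l_2$. So $E(\theta_{\cone(u_1)})$ is given by the $(2,2)$-entry of $E(b(u_1))$. This entry is nonzero by Lemma \ref{ends-lem}(iii). By Lemma \ref{theta-lem}, $x$ is an interval whose boundary component has a bad stop $s$.

Next we replace $u_1$ by a single boundary morphism $v$.

If $y\ne x$, then $u_1=rv$ for a boundary morphism $v$ of degree $0$ along $y$ and some $r\in\End^0(L)$. Then $\chi(b(v))\ne0$, and the argument just given applies to $v$.

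If $y=x$, then at most two boundary morphisms arrive at $l_1$. If there are two, they have the form $v$ and $vq'$, where $q'$ is the boundary morphism between the two ends of $N$. It is nilpotent, since $\End^*(N)$ is finite-dimensional in this case. So $u_1$ is a boundary morphism, which we call $v$, composed with an automorphism of $N$.

In both cases $\cone(v)$ is a string with $E_x(\theta_{\cone(v)})\ne0$. By Lemma \ref{theta-lem}, it is a shift of $\beta_s$.

\smallskip\noindent
\emph{Step 3. The strings $N$ and $L$ satisfy the hypotheses of Lemma \ref{auto-lem}.}
Lift $N$, $L$ and $\cone(v)$ to chords $\{\zeta,\xi'\}$, $\{\zeta,\xi\}$ and $\{\xi,\xi'\}$, where the end $l_2$ is at $\xi$. The chord $\{\xi,\xi'\}$ follows $\{\zeta,\xi\}$ at $\xi$, so it is the last chord at $\xi$. Note that $L$ is not a shift of $\beta_s$, because $\theta_L=0$.

Suppose that $l_1$ lay on $x$ after $l_2$. Then the lift of $L$ with the end $l_1$ at $\xi$ would lie strictly between $\{\zeta,\xi\}$ and $\{\xi,\xi'\}$. It would therefore cross $\{\zeta,\xi'\}$, contrary to Step 1.

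So $l_2$ is the last end of $L$ before $s$, and $N$ is obtained from the embedded arc $L$ by sliding this end across $s$. Hence $N$ is embedded, is disjoint from $L$, and cuts out with $L$ the required strip.

Let $p$ be as in Lemma \ref{auto-lem}. The composition of $p$ with the maps $\cone(v)\to N[1]$ and $L\to\cone(v)$ sends the first end of $\beta_s$ to the last. So it is a nonzero multiple of $\eps$. Since $|\eps|=1$, we get $|p|=0$.

\smallskip\noindent
\emph{Step 4. We find $\la\in\K$ such that $\theta$ vanishes on $\cone(v+\la p)$.}
Suppose first that $y\ne x$. Then $\Hom^0(N,L)=\End^0(L)v\oplus\K p$. Write $u_0=rv+\mu p$, where $r\ne0$ because $U$ is invertible. The algebra $\End^0(L)$ is $\K$ or $\K[z]$. In the second case $zp=0$, so $b(p)=0$ and $rb(v)=1$. Thus in both cases $r\in\K^*$, and $\cone(v+r^{-1}\mu p)\simeq C$. We know that $\theta_C=0$.

Suppose now that $y=x$. The two ends of $N$ precede the two ends of $L$. Let $q'$ and $q$ be the boundary endomorphisms of $N$ and $L$; they have square zero. The space $\Hom^*(N,L)$ has the basis $v$, $qv$, $vq'$, $qvq'$, and we may take $p=qvq'$. One of the morphisms $b(v)u_0$ and $v-b(v)u_0$ has a nonzero coefficient at $v$. Call it $u$. By \eqref{vanish-eq}, $\theta_{\cone(u)}=0$. On the other hand,
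$$u=c_0(1+c_1q)(v+\la p)(1+c_2q')$$
for suitable scalars with $c_0\ne0$. Hence $\cone(u)\simeq\cone(v+\la p)$.

\smallskip
Finally, let $\Phi$ be given by Lemma \ref{auto-lem} for this $\la$. A stop $s'$ is bad for $\Phi^{-1}F$ if and only if $\theta_{\Phi(\beta_{s'})}\ne0$. So $s$ is no longer bad, and nothing changes for the other stops.
\end{proof}

\subsection{The dissection}

\begin{thm}\label{formal-thm}
Let $B$ be a $\Z$-graded algebra and let $F:D(B)\to D(A)$ be a triangle equivalence. After composing $F$ with an autoequivalence of $D(A)$, the object $T=F(B)$ is a direct sum of strings, every indecomposable summand of $T$ is a string, and the arcs of these strings form a dissection of $(\Si_A,\La_A)$.
\end{thm}

\begin{proof}
Compose $F$ with an autoequivalence so that the number of bad stops is minimal. By Proposition \ref{band-prop}, we have $T=T'$. Then $E$ is faithful on $\add T$, so every indecomposable summand of $T$ is a string. Using $\chi$, we see that its arc is one of those occurring in $T'$. Let $\De'$ be this finite set of arcs. By Proposition \ref{cross-prop}, we can draw them embedded and disjoint. Let $\cG$ be the graph whose vertices are the marks of $\wt\Si$ and whose edges are the chords over $\De'$. We show that $\cG$ is a tree.

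\emph{$\cG$ is connected.} Suppose that a dg-module $Y$ over $\cA$ satisfies $\Hom^*(X_c,Y)=0$ for all edges $c$ of $\cG$. By \eqref{cover-eq}, $\Hom^*(T,\pi Y)=0$, so $\pi Y=0$ and $Y=0$. By \cite{Ne}, these objects $X_c$ generate the perfect derived category of $\cA$ as a thick subcategory. This category is not a sum of two nonzero orthogonal subcategories, because $\cT$ is connected. On the other hand, edges in different components of $\cG$ give orthogonal objects, by Lemma \ref{chord-lem}. So all the edges lie in one component. Finally, every mark $\xi$ is an endpoint of some edge, since otherwise $-\ot M_\xi$ would vanish identically.

\emph{$\cG$ has no cycles.} A cycle would bound a compact disk in $\wt\Si$, so some region of $\De'$ would be a disk not meeting $\La$. Since $\Si$ is connected and $\La\ne\emptyset$, some arc $L\in\De'$ has this region on exactly one side. By Lemma \ref{chord-lem}(ii), the string $L$ is an iterated cone of the strings of the other sides. By Lemma \ref{min-lem}, its identity is then a sum of compositions through strings with other arcs. But $\chi$ vanishes on all such compositions.

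It follows that the union of the marks and the arcs of $\De'$ has contractible preimage in $\wt\Si$. So its inclusion into $\Si$ is a homotopy equivalence. Let $D$ be a region of $\De'$ and set $S=D\cap\La$. By excision, $H_*(D,\partial D\setminus S)=0$, and by Lefschetz duality $H^*(D,S)=0$. So either $S$ is a point and $D$ is a disk, or $S$ is a circle and $D$ is an annulus. Thus $\De'$ is a dissection.
\end{proof}

\section{Derived equivalences}

\subsection{The classification}

We say that $B$ is \emph{graded Morita equivalent} to $A'$ if $B\simeq\End^*(P)$ for a finitely generated graded projective generator $P$ over $A'$.

\begin{thm}\label{main-thm}
Let $A$ be a graded gentle algebra over a field $\K$, and let $B$ be a $\Z$-graded $\K$-algebra. The following are equivalent.

\noindent
(i) $D(A)$ and $D(B)$ are equivalent as triangulated categories.

\noindent
(ii) $A$ and $B$ are Morita equivalent as dg-algebras.

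\noindent
(iii) $B$ is graded Morita equivalent to $A_{\De'}$ for some dissection $\De'$ of $(\Si_A,\La_A;\eta_A)$.
\end{thm}

\begin{proof}
We saw after (H1) that $A_{\De'}$ is dg Morita equivalent to $A$. So (iii) implies (ii), which implies (i). Assume (i), and let $T$ and $\De'$ be as in Theorem \ref{formal-thm}. Under the equivalence $D(A)\simeq D(A_{\De'})$, the object $T$ becomes a sum of shifts of the modules $e_vA_{\De'}$ in which every vertex occurs. Since $B\simeq\End^*(T)$, we get (iii).
\end{proof}

To apply this when $B$ is gentle, we must check that the surface does not depend on the presentation of the algebra.

\begin{lem}\label{pres-lem}
Let $A=\K Q/I$ and $A'=\K Q'/I'$ be graded gentle algebras. Suppose that $\psi:A'\to A$ is a graded isomorphism which maps the vertex idempotents bijectively to the vertex idempotents. Then $(Q,I)$ and $(Q',I')$ are isomorphic as graded quivers with relations.
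\end{lem}

\begin{proof}
Let $J$ and $J'$ be the arrow ideals, and set $\mathfrak a=\psi(J')$. Then $\mathfrak a$ is generated by elements $\alpha-c_\alpha e_{s(\alpha)}$, one for each arrow $\alpha$, where $c_\alpha=0$ unless $\alpha$ is a loop with $\alpha^2\ne0$. Suppose that $c_\alpha\ne0$ and that $\alpha'$ is another arrow at the same vertex. Then the product of $\alpha$ and $\alpha'$ is a relation, which forces $c_{\alpha'}=0$ and $\alpha'\in\mathfrak a^2$. Hence $|Q_1'|=\dim\mathfrak a/\mathfrak a^2\le|Q_1|$, with equality only if $\mathfrak a=J$ or $A=\K[\alpha]$. By symmetry, equality holds. If $A=\K[\alpha]$, we compose $\psi$ with a translation. So we may assume that $\psi(J')=J$.

Passing to associated graded algebras, we get an isomorphism between the spans of the arrows which preserves sources, targets, degrees and the spaces of quadratic relations. The relations through a given vertex span a space of dimension at most $2$. Its tensors of rank one are exactly the multiples of the monomial relations. So our isomorphism induces a bijection between the arrows that occur in relations, and this bijection preserves the relations. The remaining arrows with given source, target and degree are equal in number, and we match them arbitrarily.
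\end{proof}

\begin{cor}\label{gentle-cor}
Two graded gentle algebras $A$ and $A'$ satisfy $D(A)\simeq D(A')$ if and only if there is a graded homeomorphism between their surfaces.
\end{cor}

\begin{proof}
The ``if'' part follows from Theorem \ref{main-thm}. Conversely, apply Theorem \ref{formal-thm} to $B=A'$. The modules $e_vA'$ are indecomposable and pairwise nonisomorphic up to shift, so they correspond bijectively to the arcs of $\De'$. For suitable gradings of these arcs we get an isomorphism $A'\simeq A_{\De'}$ as in Lemma \ref{pres-lem}. Hence the surface of $A'$ is that of $A_{\De'}$, which is $(\Si_A,\La_A;\eta_A)$.
\end{proof}

\subsection{Uniqueness of enhancements}

The equivalence of (i) and (ii) in Theorem \ref{main-thm} remains true if $B$ has a differential.

\begin{thm}\label{enh-thm}
Let $A$ be a graded gentle algebra and let $B$ be any dg-algebra. If $D(A)$ and $D(B)$ are equivalent as triangulated categories, then $A$ and $B$ are Morita equivalent as dg-algebras.
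\end{thm}

\begin{proof}
Let $\mathcal B$ be the dg-category of perfect $B$-modules. For each vertex $v$, choose an object of $\mathcal B$ corresponding to $e_vA$. It suffices to construct a dg-functor $\Om\to\mathcal B$ which takes these values on objects and sends $t_\alpha$, for each arrow $\alpha$, to a cocycle representing $\pm\alpha$. Such a functor is quasi-fully faithful, and its image generates. By Sec.\ \ref{res-sec}, we can treat each region of $\De$ separately.

Consider a disk with sides $L_0,\ldots,L_m$, and let $X_j$ be the string formed by $L_j,\ldots,L_m$. Up to shifts, $X_j$ is the cone of a morphism $L_j\to X_{j+1}$ whose composition with the projection to $L_{j+1}$ is $\alpha_{j+1}$. We lift these morphisms, one after another, to closed morphisms of twisted complexes over $\mathcal B$. The result is a twisted complex representing $X_0$, whose entries next to the diagonal represent the $\pm\alpha_j$. Its entries are the required images of the $t_w$.

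Consider an annulus with sides $L_0,\ldots,L_{n-1}$. In the same way we represent the string $Y$ on these sides by a twisted complex over $\mathcal B$, compatibly with the inclusion of $L_{n-1}$ and the projection to $L_0$. The arrow $\alpha_n$ defines an endomorphism $\eps$ of $Y$ with $\eps^2=0$. It remains to solve \eqref{sk-eq} with $s_1$ representing $\eps$.

We can choose $s_2$ because $\eps^2=0$. Set $R=\K[\eps]/(\eps^2)$ and $M=\End^*(Y)$. For $k\ge3$, once we allow $s_{k-1}$ to be changed by a cocycle, the obstruction to finding $s_k$ lies in the Hochschild cohomology group $HH^k(R,M)$. It is represented by an element of $M$ of degree $k(|\eps|-1)+2$.

The arc of $Y$ is an embedded loop around the full stop, and $\eps$ is the shortest boundary morphism from one of its ends to the other. If the loop is based on an interval, then $M=R$. If it is based on a puncture, then $M=\K\langle\eps,q\rangle/(\eps^2,q^2)$, which is the direct sum of $R$ and a free $R$-bimodule. The free part has no higher Hochschild cohomology, since $R\ot R^{op}$ is self-injective. The summand $R$ lives in degrees $0$ and $|\eps|$. Neither $k(|\eps|-1)+2=0$ nor $k(|\eps|-1)+2=|\eps|$ has a solution with $k\ge3$. So all the obstructions vanish.
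\end{proof}

\subsection{Applications and examples}

Let $w_i$ be the winding number of $\eta_A$ along the $i$th boundary component of $\Si_A$. Let $n_i$ be the number of stops on this component, with $n_i=\infty$ for a full stop. The pairs $(n_i,w_i)$ are equivalent to the invariants of Avella-Alaminos and Geiss \cite{AAG}, as extended in \cite{LP} and \cite{O3}. They determine the genus $g$ through the formula $\sum_i(w_i+2)=4-4g$.

Recall the three further invariants used in \cite[Sec.\ 1.2]{LP}. For $g=1$, the number $\wt A(\eta)$ is the greatest common divisor of the winding numbers of the nonseparating simple closed curves. The invariant $\sigma(\eta)$ is $0$ if all winding numbers are even, and $1$ otherwise. If $\sigma(\eta)=0$ and all $w_i\equiv2\bmod4$, the Arf invariant of $\eta$ is that of the quadratic form on the mod $2$ homology of the capped surface which takes the value $w_\eta(\gamma)/2+1$ on a simple closed curve $\gamma$.

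\begin{cor}\label{numerical-cor}
Two graded gentle algebras are derived equivalent if and only if they have the same collection of pairs $(n_i,w_i)$, counted with multiplicities, and in addition
\begin{itemize}
\item the same $\wt A$, if $g=1$;
\item the same $\sigma$, and the same Arf invariant whenever it is defined, if $g\ge2$.
\end{itemize}
\end{cor}

\begin{proof}
By Corollary \ref{gentle-cor}, we have to decide when the two graded surfaces are homeomorphic. The conditions are clearly necessary. If the pairs $(n_i,w_i)$ agree, there is an orientation preserving homeomorphism which matches the sets $\La$ and the numbers $w_i$. By \cite[Thm.\ 1.2.4]{LP}, two line fields with the same $w_i$ lie in one orbit of the mapping class group fixing the boundary exactly when the remaining conditions hold.
\end{proof}

We also recover the theorem of \cite{SZ} and extend it to infinite-dimensional algebras.

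\begin{cor}
An ordinary $\K$-algebra $B$ which is derived equivalent to a gentle algebra, graded or not, is Morita equivalent to an ungraded gentle algebra.
\end{cor}

\begin{proof}
Since $\End^*(T)=B$ is concentrated in degree $0$, each arc of $\De'$ occurs in $T$ with a single shift. With these gradings of the arcs, $A_{\De'}$ is concentrated in degree $0$ and is Morita equivalent to $B$.
\end{proof}

\begin{example}
The algebra $\K[x,y]/(xy)$, with any degrees of $x$ and $y$, is neither smooth nor proper. Its surface is a pair of pants with two punctures and one full stop. The only dissection consists of the embedded arc joining the punctures. So every graded algebra derived equivalent to $\K[x,y]/(xy)$ is graded Morita equivalent to it.
\end{example}

\begin{example}\label{Kronecker-ex}
The autoequivalence in Theorem \ref{formal-thm} cannot be omitted. Let $A$ be the Kronecker algebra, so that $D(A)\simeq D^b(\operatorname{Coh}\mathbb P^1)$ and the two objects $\beta_s$ are $\mathcal O_0$ and $\mathcal O_\infty$. The objects $\mathcal O$ and $\mathcal O_0$ form a dissection. Applying $\mathrm{PGL}_2(\K)$, we see that $\mathcal O\oplus\mathcal O_t$ is a generator with formal endomorphism algebra for every $t\in\K^*$, although $\mathcal O_t$ is a band. The autoequivalences of Lemma \ref{auto-lem} are here the unipotent transformations of $\mathbb P^1$ fixing $0$ or $\infty$.
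\end{example}

\end{document}
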